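\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\Cmin}{C_{\rm min}}
\newcommand{\Cmax}{C_{\rm max}}
\newcommand{\Wmin}{W_{\rm min}}
\newcommand{\Wmax}{W_{\rm max}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
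\DeclareMathOperator{\rad}{rad}

\newtheorem{thma}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the classification of\\
coadjoint orbits carrying Gibbs ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Neeb has classified the coadjoint orbits whose Liouville measure has a finite
Laplace transform on some open set, and has found the exact domain of this
transform. We give a short proof of both results. The original argument treats
elliptic, nilpotent and mixed orbits separately, by means of
Duistermaat--Heckman formulas, Rao's theorem and a convexity theorem for
centralizers. We replace these tools by one estimate: a $2n$-dimensional
coadjoint orbit of a semisimple Lie algebra has Liouville volume $O(R^n)$ in the
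ball of radius~$R$. It is proved by writing the symplectic form as a polynomial
form in a matrix and its flag of kernels, and then counting the points in the
fibers of semialgebraic maps.

\smallskip
\noindent{\bf Keywords:} coadjoint orbit, Gibbs measure, Liouville measure,
admissible Lie algebra, semialgebraic set.\\
MSC: Primary 37J37; Secondary 22E60, 53D20, 14P10.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a connected Lie group $G$, its Lie algebra $\g$, and the center $\fz$
of~$\g$. We abbreviate the adjoint and the coadjoint action by $g.x=\Ad(g)x$ and
$g.\alpha=\alpha\circ\Ad(g)^{-1}$. A coadjoint orbit $\cO_\lambda=G.\lambda$ is a
symplectic manifold with Liouville measure $\mu_\lambda$ and Hamiltonian functions
$H_x(\alpha)=\alpha(x)$, $x\in\g$. Its {\it partition function} is
\[ Z(x):=\int_{\cO_\lambda}e^{-\alpha(x)}\,d\mu_\lambda(\alpha)\in(0,\infty]. \]
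Let $D_\lambda:=\{x\in\g : Z(x)<\infty\}$. The interior $\Omega_\lambda$ of this
set is the {\it geometric temperature} of the orbit. In Souriau's thermodynamics
\cite[Ch.~IV]{So97} it parametrizes the {\it Gibbs ensemble}, which consists of
the probability measures $Z(x)^{-1}e^{-H_x}\mu_\lambda$. The annihilator of
$\cO_\lambda$ is an ideal, and after dividing by it we may assume that
$\cO_\lambda$ spans~$\g^*$.

The orbits with $\Omega_\lambda\neq\emptyset$ were determined by Neeb \cite{Ne26}
in the language of the monograph \cite{Ne00}, which we recall. The Lie algebra
$\g$ is {\it admissible} if it is spanned by a closed convex invariant subset
without affine lines. A subalgebra $\fa$ is {\it compactly embedded} if
$e^{\ad\fa}$ generates a relatively compact subgroup of $\Aut(\g)$. A
{\it compactly embedded Cartan subalgebra} $\ft$ is a compactly embedded subalgebra
that equals its centralizer. It determines a set of roots $\Delta\subseteq i\ft^*$
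with root spaces $\g_\C^\beta$, a projection $p\colon\g\to\ft$ with kernel
$[\ft,\g]$, and a unique maximal compactly embedded subalgebra $\fk\supseteq\ft$.
The roots occurring in $\fk_\C$ are called {\it compact}, and $\Delta_p$ is the
set of the remaining ones. A positive system $\Delta^+$ is {\it adapted} if the
Weyl group $\cW$ of $(\fk,\ft)$ preserves $\Delta_p^+:=\Delta^+\cap\Delta_p$.
With $(x+iy)^*:=-x+iy$, every root vector $z$ defines an element
$c(z):=i[z,z^*]$ of $\ft$. The relevant cones are
\begin{align*}
\Cmin&:=\overline{\cone}\{c(z): z\in\g_\C^\beta,\ \beta\in\Delta_p^+\}, &
\Wmin&:=\{y\in\g : p(G.y)\subseteq\Cmin\},\\
\Cmax&:=\{x\in\ft : i\beta(x)\geq0\text{ for all }\beta\in\Delta_p^+\}, &
\Wmax&:=\{y\in\g : p(G.y)\subseteq\Cmax\}.
\end{align*}
We write $\Wmin^\star\subseteq\g^*$ for the dual cone of $\Wmin$, and $C^\circ$ for
the interior of a convex set $C$ in its affine hull. Our aim is a short proof of
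the following two theorems \cite[Thms.~1, 2 and \S7.5]{Ne26}.

\begin{thma}[Classification Theorem]\label{thm:class}
For a coadjoint orbit $\cO_\lambda$ spanning $\g^*$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $D_\lambda\neq\emptyset$.
\item[\rm(b)] $\Omega_\lambda\neq\emptyset$.
\item[\rm(c)] $\g$ is admissible, and there are a compactly embedded Cartan
subalgebra $\ft$ and an adapted positive system $\Delta^+$ such that $\Cmin$ is
pointed, $\Cmin\subseteq\Cmax$ and $\lambda\in\Wmin^\star$.
\end{itemize}
\end{thma}

\begin{thma}[Domain Theorem]\label{thm:dom}
Suppose that $\cO_\lambda$ spans $\g^*$ and that {\rm(c)} holds for $\ft$ and
$\Delta^+$. Then $D_\lambda=\Omega_\lambda=\Wmax^\circ$, and $Q:=-d\log Z$ induces
a diffeomorphism $\Omega_\lambda/\fz\to\conv(\cO_\lambda)^\circ$.
\end{thma}

The hard part is the convergence of $Z$ on $\Wmax^\circ$. An orbit need not be
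closed, so it is not even clear that its bounded subsets have finite measure. In
\cite{Ne26} one passes to a simple Lie algebra and takes the Jordan decomposition
of $\lambda$. The semisimple part is handled by the Duistermaat--Heckman formula of
\cite{Ne96}, and the nilpotent part by Rao's integral formula \cite{Rao72}. A
convexity theorem for the projection onto a centralizer then combines the two. We
use none of these results. Their place is taken by an estimate that treats all
orbits alike.

\begin{thma}[Volume Theorem]\label{thm:vol}
Let $\cO$ be a $2n$-dimensional coadjoint orbit of a real semisimple Lie algebra
$\fs$, with Liouville measure $\mu$, and fix a norm on $\fs^*$. Then there is a
constant $C$ such that $\mu(\{\alpha\in\cO:\|\alpha\|\leq R\})\leq CR^n$ for all
$R>0$.
\end{thma}

The proof of Theorems~\ref{thm:class} and~\ref{thm:dom} then has three parts.
\begin{itemize}
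\item If $Z(x)<\infty$, then the centralizer of $x$ is compactly embedded. A
computation with a single root vector shows that $H_c\geq0$ on $\cO_\lambda$ for all
$c\in\Cmin$.
\item Conversely, under this positivity condition the orbit is the product of a
symplectic vector space and an orbit of a semisimple Lie algebra. For
$x\in\Cmax^\circ$ the first factor contributes a Gaussian integral.
\item On the second factor $H_x$ grows at least linearly, by a connectedness
argument. The Volume Theorem then gives convergence.
\end{itemize}

Several ideas come from earlier work. The first part follows the outline of
\cite[\S4.5]{Ne26}, with Furstenberg's limit argument \cite{Fu76} in place of the
Compactness Theorem proved there. The splitting in the second part is Spindler's
\cite{Sp88} and is also used in \cite{Ne26}; we derive the case we need directly.
That Liouville measures of semisimple Lie algebras are tempered is not new. It
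follows from the theorem of Deligne and Rao \cite{Rao72} together with \cite{Ch96}
(see \cite{Du26}), and \cite{Ne26} records Oshima's suggestion to approach it
through the semialgebraic methods of \cite{dCl91}. Our proof of
Theorem~\ref{thm:vol} is an elementary real version of the fact that the
symplectic form of a complex nilpotent orbit extends to a resolution of its closure
\cite{Hi91,Pa91}. Related integrals over semialgebraic cycles appear in
\cite{SV98}, and bounding volumes by counting fibers is a standard technique
\cite{YC04}.

Section~\ref{sec:roots} lists what we quote from \cite{Ne00}; none of it involves
measures. No result of \cite{Ne26} is used. Section~\ref{sec:nec} derives the
positivity condition. Section~\ref{sec:ss} proves the Volume Theorem and the linear
growth, and Section~\ref{sec:red} carries out the splitting. The two main theorems
are deduced in Section~\ref{sec:main}.

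\section{Roots and invariant cones}\label{sec:roots}

In this section $\ft$ is a compactly embedded Cartan subalgebra of $\g$. For
$x\in\g$, let $\co(x)$ be the closed convex hull of $G.x$, and let
$\fz_\g(x)=\ker(\ad x)$. We use the following basic properties of the root
decomposition \cite[Thm.~VII.2.2, Prop.~VII.2.5]{Ne00}.
\begin{itemize}
\item[(R1)] The projection $p$ is the average over the torus
$\overline{e^{\ad\ft}}$. Hence $p(G.x)\subseteq\co(x)$ for all $x\in\g$. The
elements of $\cW$ are induced by elements of $G$.
\item[(R2)] Let $0\neq z\in\g_\C^\beta$. Then $z^*\in\g_\C^{-\beta}$. We have
$i\beta(c(z))<0$ if $\beta$ is compact, and $i\beta(c(z))\geq0$ if
$\beta\in\Delta_p$.
\item[(R3)] For $x\in\ft$, the centralizer $\fz_\g(x)$ is compactly embedded if and
only if it lies in $\fk$, that is, if and only if no $\beta\in\Delta_p$ vanishes
at~$x$.
\end{itemize}

\begin{lem}\label{lem:root}
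Let $\beta\in\Delta_p$, $0\neq z\in\g_\C^\beta$, $v:=z-z^*\in\g$ and $x\in\ft$.
\begin{itemize}
\item[\rm(a)] $(\ad v)^2x=2i\beta(x)\,c(z)$.
\item[\rm(b)] If $i\beta(x)>0$, then $x+\R_+c(z)\subseteq\co(x)$.
\item[\rm(c)] If $\beta(x)\neq0$ and $c(z)=0$, then $G.x$ contains an affine line.
\end{itemize}
\end{lem}

\begin{proof}
We have $[v,x]=-\beta(x)(z+z^*)$, and a second bracket with $v$ gives (a). It
follows that the odd powers of $\ad v$ map $x$ into $[\ft,\g]$ and that
\[ p(e^{s\ad v}x)=x+2i\beta(x)\sum_{k\geq1}\frac{s^{2k}}{(2k)!}
\big(2i\beta(c(z))\big)^{k-1}\,c(z). \]
By (R2) the sum takes every value in $[0,\infty)$ as $s$ varies, so (R1) gives (b).
In the situation of (c), we have $e^{s\ad v}x=x+s[v,x]$ with $[v,x]\neq0$.
\end{proof}

The next statement describes the two cones in the theorems. It is needed only in
Section~\ref{sec:main}, to pass from $\Cmin$ and $\Cmax$ to $\Wmin$ and $\Wmax$.

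\begin{thm}[{\cite[Prop.~VIII.3.7, Lemmas~VIII.3.9, 3.22, 3.27]{Ne00}}]
\label{thm:cones}
Let $\g$ be admissible and let $\Delta^+$ be adapted with $\Cmin\subseteq\Cmax$.
Then $\Wmax^\circ=G.\Cmax^\circ$, $\Cmin\subseteq\Wmin$, and
$x+\Wmin\subseteq\co(x)$ for every $x\in\Cmax^\circ$.
\end{thm}

\section{From finiteness of the partition function to roots}\label{sec:nec}

Here we assume that $\cO_\lambda$ spans $\g^*$, and we draw conclusions from the
finiteness of $Z$ at one point. The function $Z$ is convex and invariant, and it is
lower semicontinuous by Fatou's Lemma. Its sublevel sets are therefore closed,
convex and invariant, so that
\begin{equation}\label{eq:co}
Z\leq Z(x)\quad\text{on }\co(x).
\end{equation}

\begin{lem}\label{lem:Z}
\begin{itemize}
\item[\rm(a)] If $Z$ is bounded on a ray $x+\R_+y$, then $H_y\geq0$ on
$\cO_\lambda$. In particular, for $r<\infty$ the set $\{Z\leq r\}$ contains no
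affine line.
\item[\rm(b)] If $x\in D_\lambda$, then $\fz_\g(x)$ is compactly embedded, and $x$
lies in a compactly embedded Cartan subalgebra.
\end{itemize}
\end{lem}

\begin{proof}
(a) If the open subset $\{H_y<0\}$ of $\cO_\lambda$ is non-empty, then
$Z(x+sy)\to\infty$ as $s\to\infty$, by monotone convergence on this subset. The
direction $y$ of a line in $\{Z\leq r\}$ thus annihilates $\cO_\lambda$, so $y=0$.

(b) The stabilizer $G^x$ preserves the finite measure $\nu:=e^{-H_x}\mu_\lambda$.
Suppose that its image in ${\rm GL}(\g^*)$ is unbounded. Then this image contains a
sequence with $\|g_j\|\to\infty$ and $g_j/\|g_j\|\to B\neq0$. The analytic map $B$
does not vanish identically on the connected manifold $\cO_\lambda$, so its zeros
form a null set. Hence $\|g_j\alpha\|\to\infty$ almost everywhere, and dominated
convergence gives the contradiction
\[ 0<\int e^{-\|\alpha\|}\,d\nu(\alpha)=\int e^{-\|g_j\alpha\|}\,d\nu(\alpha)\to0. \]
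So the image is a bounded group, and $\fz_\g(x)$ is compactly embedded. A maximal
abelian subalgebra of $\fz_\g(x)$ contains $x$, and therefore equals its
centralizer in~$\g$.
\end{proof}

For a compactly embedded Cartan subalgebra $\ft$ and a positive system $\Delta^+$,
we consider the following conditions.
\begin{itemize}
\item[(P1)] $c(z)\neq0$ whenever $0\neq z\in\g_\C^\beta$ and $\beta\in\Delta_p^+$.
\item[(P2)] $\Cmin\subseteq\Cmax$.
\item[(P3)] $H_c\geq0$ on $\cO_\lambda$ for every $c\in\Cmin$.
\end{itemize}

\begin{prop}\label{prop:nec}
Suppose that $D_\lambda\neq\emptyset$, and let $\ft$ be any compactly embedded
Cartan subalgebra. Then there is an adapted positive system that satisfies
{\rm(P1)--(P3)} and $D_\lambda\cap\ft\subseteq\Cmax^\circ$.
\end{prop}

\begin{proof}
By (R1) and \eqref{eq:co}, the convex set $D_\lambda\cap\ft$ is non-empty and
$\cW$-invariant. By Lemma~\ref{lem:Z}(b) and (R3), no $\beta\in\Delta_p$ has a zero
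in it, so $i\beta$ has constant sign there. Fix $x\in D_\lambda\cap\ft$, choose
$x'\in\ft$ close to $x$ such that no root vanishes at $x'$, and put
$\Delta^+:=\{\beta: i\beta(x')>0\}$. Then $\Delta_p^+$ consists of those
$\beta\in\Delta_p$ with $i\beta>0$ on $D_\lambda\cap\ft$. Hence $\Delta^+$ is
adapted and $D_\lambda\cap\ft\subseteq\Cmax^\circ$.

Let $\beta\in\Delta_p^+$ and $0\neq z\in\g_\C^\beta$. Lemmas~\ref{lem:root}(c) and
\ref{lem:Z}(a) give (P1). By Lemma~\ref{lem:root}(b) and \eqref{eq:co}, $Z$ is
bounded on the ray $x+\R_+c(z)$. This ray therefore lies in $\Cmax$, which gives
(P2), and Lemma~\ref{lem:Z}(a) gives (P3).
\end{proof}

\section{Orbits of semisimple Lie algebras}\label{sec:ss}

In this section $\fs$ is a real semisimple Lie algebra of dimension $d$, and
$S=\Aut(\fs)_e$ is its adjoint group. We identify $\fs$ with
$\ad\fs\subseteq M_d(\R)$, and $\fs^*$ with $\fs$ by the Killing form
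$\kappa(X,Y)=\tr(XY)$. A coadjoint orbit then becomes a set of matrices
$\cO=\{gA_0g^{-1}: g\in S\}$. Up to sign, its symplectic form is
\[ \omega_A([X,A],[Y,A])=\tr(A[X,Y]),\qquad X,Y\in\fs, \]
and its Liouville measure $\mu$ is a constant multiple of $|\omega^n|$, where
$2n=\dim\cO$.

\subsection{Volume growth}

We need three textbook facts on semialgebraic sets
\cite[Prop.~2.2.4, Thms.~2.4.5, 9.3.2]{BCR98}.
\begin{itemize}
\item A set defined from semialgebraic sets by a first-order formula is
semialgebraic.
\item The connected components of a semialgebraic set are semialgebraic.
\item The fibers of a continuous semialgebraic map have a uniformly bounded number
of connected components.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
{\bf Step 1: The flag of kernels.} Let $\prod_{j=1}^d(t-a_j)$, $a_j\in\C$, be the
common characteristic polynomial of the matrices in $\cO$. For $A\in\cO$ put
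\[ F_j(A):=\ker\big((A-a_1)\cdots(A-a_j)\big)\subseteq\C^d. \]
Then $\{0\}=F_0\subseteq F_1\subseteq\dots\subseteq F_d=\C^d$, and $A$ acts on
$F_j/F_{j-1}$ as the scalar~$a_j$. Taking traces on these quotients, we see that
\begin{equation}\label{eq:iso}
\tr(A[B_1,B_2])=0\quad\text{if $B_1,B_2\in M_d(\C)$ preserve every }F_j(A).
\end{equation}
Let $P_j(A)$ be the orthogonal projection onto $F_j(A)$. Since
$F_j(gAg^{-1})=gF_j(A)$, we obtain a smooth injective map
\[ \Phi\colon\cO\to E:=M_d(\C)^{d+1},\qquad \Phi(A):=(A,P_1(A),\dots,P_d(A)). \]
The group $S$ is a connected component of the real algebraic set $\Aut(\fs)$. So
$\cO$ and $\Phi(\cO)$ are semialgebraic.

\smallskip\noindent
{\bf Step 2: The symplectic form is polynomial in $\Phi$.} We write the points of
the real vector space $E$ as $(A,P_1,\dots,P_d)$, put $P_0:=0$, and define on $E$
\[ \theta:=\sum_{j=1}^d dP_j\,(P_j-P_{j-1}),\qquad
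\eta:={\rm Re}\,\tr\big(\theta\wedge dA-A\,\theta\wedge\theta\big). \]
Here $\theta$ is a matrix-valued $1$-form, and $\eta$ is a $2$-form with polynomial
coefficients. We claim that $\omega=\Phi^*\eta$.

Fix $A\in\cO$. For $X\in\fs$, let $X'$ be the value of $\Phi^*\theta$ on the
tangent vector $[X,A]$. Along the curve $e^{tX}Ae^{-tX}$ we have
$P_j(t)e^{tX}P_j=e^{tX}P_j$. Differentiation at $t=0$ gives
$\dot P_jP_j=(\1-P_j)XP_j$. Therefore
\[ X'=\sum_j(\1-P_j)X(P_j-P_{j-1})\quad\text{and}\quad
X-X'=\sum_jP_jX(P_j-P_{j-1}). \]
The last matrix preserves every $F_j(A)$. So $\tr(A[X-X',Y-Y'])=0$ for
$X,Y\in\fs$ by \eqref{eq:iso}. Expanding this relation, we find
\[ \tr(A[X,Y])=\tr(X'[Y,A])-\tr(Y'[X,A])-\tr(A[X',Y']). \]
The left hand side is real, so this proves the claim.

\smallskip\noindent
{\bf Step 3: Counting.} Use the real and imaginary parts of the matrix entries as
coordinates on $E$, and write $\eta^n=\sum_If_I\,dx_I$, where $I$ runs through the
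sets of $2n$ coordinates. Fix $I$, and suppose that $k$ of its members belong to
$A$. As $\eta$ is linear in $(A,dA)$, the polynomial $f_I$ is homogeneous of degree
$n-k$ in $A$ (and zero if $k>n$). Orthogonal projections have bounded entries. So
on $\cO_R:=\{A\in\cO:\|A\|\leq R\}$ we have $|f_I\circ\Phi|\leq C_1R^{n-k}$, and the
map $\varphi:=x_I\circ\Phi\colon\cO\to\R^{2n}$ sends $\cO_R$ into a box of volume
$C_2R^k$.

By Sard's Theorem, almost every fiber of $\varphi$ is discrete in $\cO$, hence
countable. The connected components of a countable subset of $E$ are points. Since
$\Phi(\cO)$ is semialgebraic, almost every fiber therefore has at most $b$ points,
for some constant $b$. The area formula now gives
\[ \int_{\cO_R}|\Phi^*(f_I\,dx_I)|
\leq C_1R^{n-k}\int_{\R^{2n}}\#\big(\varphi^{-1}(y)\cap\cO_R\big)\,dy
\leq b\,C_1C_2R^n. \]
Summation over $I$ completes the proof.
\end{proof}

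\subsection{Linear growth of Hamiltonian functions}

\begin{prop}\label{prop:ss}
Let $U\subseteq\fs$ be a connected set such that $\kappa$ is negative definite on
$\fz_\fs(x)$ for every $x\in U$. Suppose that $H_{x_0}\geq0$ on $\cO$ for one
$x_0\in U$. Then $\int_\cO e^{-H_x}\,d\mu<\infty$ for every $x\in U$.
\end{prop}

\begin{proof}
If $\cO$ is bounded, then $\mu$ is finite by Theorem~\ref{thm:vol} and we are done.
Otherwise let $N\neq\{0\}$ be the set of limits of sequences $t_jA_j$ with
$A_j\in\cO$ and $t_j\to0+$. This is a closed $S$-invariant cone. Since
$\kappa(A,A)$ is constant on $\cO$, we have $\kappa(B,B)=0$ for all $B\in N$. The
function
\[ m(x):=\min\{\kappa(B,x): B\in N,\ \|B\|=1\} \]
is continuous, and $m(x_0)\geq0$.

Suppose that $m(x)=0$ for some $x\in U$, and that the minimum is attained at~$B$.
Then the function $g\mapsto\kappa(g.B,x)$ on $S$ is minimal at the identity. Hence
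$\kappa([\fs,B],x)=\{0\}$, which means that $B\in\fz_\fs(x)$. This is impossible,
because $B\neq0$ and $\kappa(B,B)=0$. As $U$ is connected, it follows that $m>0$
on~$U$.

Every limit point of $A/\|A\|$, for $A\to\infty$ in $\cO$, lies in $N$. For $x\in U$
we thus have $H_x(A)\geq\frac12m(x)\|A\|$ outside a bounded subset of $\cO$. Now
Theorem~\ref{thm:vol} shows that $e^{-H_x}$ is integrable.
\end{proof}

\section{Reduction to the semisimple case}\label{sec:red}

We now prove the converse of Proposition~\ref{prop:nec}. Throughout this section,
$\cO_\lambda$ spans $\g^*$ and $(\ft,\Delta^+)$ satisfies (P1)--(P3). For $y\in\fz$
the function $H_y$ is constant on $\cO_\lambda$, so $\lambda$ is injective on~$\fz$.

\begin{lem}\label{lem:split}
After replacing $\lambda$ by another point of its orbit, we can write
$\g=V\oplus\fl$, where $\fl\supseteq\ft$ is a reductive subalgebra,
\[ [\fl,V]\subseteq V,\qquad [V,V]\subseteq\fz,\qquad V\cap\fk=\{0\},\qquad
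\lambda(V)=\{0\}, \]
and the form $\sigma(v,w):=\lambda([v,w])$ is non-degenerate on $V$.
\end{lem}

\begin{proof}
First we note that every abelian ideal $\fa$ of $\g$ is central. If $\fa_\C$
contains a root vector $z$, then it contains $z^*$, so that $c(z)=0$ and $z=0$ by
(P1) and (R2). Hence $\fa\subseteq\ft$ and
$[\fa,\g]\subseteq\ft\cap[\ft,\g]=\{0\}$.

Let $\fn$ be the largest nilpotent ideal, with lower central series
$\fn=\fn^1\supseteq\fn^2\supseteq\cdots$. If $\fn^k\neq\{0\}=\fn^{k+1}$ with
$k\geq3$, then $\fn^{k-1}$ is an abelian ideal that is not central. So
$\fn^3=\{0\}$. Both $[\fn,\fn]$ and the center of $\fn$ are now abelian ideals of
$\g$, and hence lie in $\fz$. For $y\in\fn\cap\fk$, the operator $\ad y$ is
nilpotent and semisimple, so $\fn\cap\fk=\fn\cap\ft=\fz$. Thus $\fn=\fz\oplus V$
with $V:=[\ft,\fn]$, and $V\cap\fk=\{0\}$.

If $v\in V$ and $\sigma(v,V)=\{0\}$, then $[v,\fn]=\{0\}$ because $\lambda$ is
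injective on $\fz$. So $v\in\fz\cap V=\{0\}$, and $\sigma$ is non-degenerate. Since
$\lambda(e^{\ad v}w)=\lambda(w)+\sigma(v,w)$ for $v,w\in V$, we can arrange that
$\lambda(V)=\{0\}$. Then $V=\fn\cap\ker\lambda$, so that
\[ \fl:=\{y\in\g:\lambda([y,V])=\{0\}\}=\{y\in\g:[y,V]\subseteq V\}. \]
The first description shows that $\g=V\oplus\fl$, and the second that $\fl$ is a
subalgebra containing $\ft$.

Finally, $[\g,\rad\g]\subseteq\fn$, so $\fl/\fz\cong\g/\fn$ has central radical.
The radical $\fr$ of $\fl$ therefore satisfies
$[\fl,\fr]\subseteq\fz\subseteq\ft$. Using $\ft\cap[\ft,\g]=\{0\}$ twice, we get
first $[\ft,\fr]=\{0\}$, so that $\fr\subseteq\ft$, and then $[\fr,\fl]=\{0\}$. So
$\fl$ is reductive.
\end{proof}

\begin{prop}\label{prop:suff}
We have $\Cmax^\circ\subseteq\Omega_\lambda$.
\end{prop}

\begin{proof}
{\bf Step 1: Factorization.} Take $V$, $\fl$ and $\lambda$ as in
Lemma~\ref{lem:split}, and let $L\subseteq G$ be the integral subgroup of $\fl$.
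Then $G=\exp(V)L$, and $\cO_L:=L.\lambda\subseteq V^\perp\cong\fl^*$ is a coadjoint
orbit of $L$. Let $\mu_L$ be its Liouville measure. The map
\[ \Psi\colon V\times\cO_L\to\cO_\lambda,\qquad \Psi(v,\xi):=\exp(v).\xi \]
is surjective. It is a diffeomorphism, because $v$ is recovered from
$\Psi(v,\xi)|_V=-\sigma(v,\cdot)$. In these coordinates $\exp(V)$ acts by
translations on the first factor, and $L$ acts diagonally and preserves $\sigma$.
So $\Psi_*(dv\otimes\mu_L)$ is $G$-invariant, and it equals $\mu_\lambda$ for a
suitable Lebesgue measure $dv$. For $x\in\ft$ we have
$H_x(\Psi(v,\xi))=q_x(v)+\xi(x)$, where $q_x(v):=\frac12\lambda([v,[v,x]])$. Hence
\begin{equation}\label{eq:prod}
Z(x)=\int_Ve^{-q_x(v)}\,dv\cdot\int_{\cO_L}e^{-\xi(x)}\,d\mu_L(\xi).
\end{equation}
We now fix $x\in\Cmax^\circ$ and show that both factors are finite.

\smallskip\noindent
{\bf Step 2: The Gaussian factor.} As $V\cap\fk=\{0\}$, every $v\in V$ is a sum
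$\sum_{\beta\in\Delta_p^+}(z_\beta-z_\beta^*)$ with
$z_\beta\in V_\C\cap\g_\C^\beta$. The mixed terms in $[v,[v,x]]$ are central and
lie in a sum of root spaces, so they vanish. Lemma~\ref{lem:root}(a) then gives
\[ q_x(v)=\sum_{\beta\in\Delta_p^+}i\beta(x)\,\lambda(c(z_\beta)). \]
If $z_\beta\neq0$, then $c(z_\beta)$ is a non-zero element of $\fz$ by (P1). So
$\lambda(c(z_\beta))$ is non-zero, and it is positive by (P3). Thus $q_x$ is
positive definite.

\smallskip\noindent
{\bf Step 3: The semisimple factor.} Write $\fl=\fz(\fl)\oplus\fs$ with $\fs$
semisimple. Then $\ft\cap\fs$ is a Cartan subalgebra of $\fs$, and $\cO_L$ is a
translate of a coadjoint orbit of $\fs$. Let $\Sigma\subseteq\Delta_p^+$ be the set
of positive non-compact roots that occur in $\fs_\C$, and let
\[ U:=\{y\in\ft\cap\fs : i\beta(y)>0\text{ for all }\beta\in\Sigma\}. \]
This convex set contains the $\fs$-component of $x$. For $y\in U$ we have
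$\fz_\fs(y)\subseteq\fk\cap\fs$, on which the Killing form of $\fs$ is negative
definite.

For each $\beta\in\Sigma$, choose $0\neq z_\beta\in\fs_\C\cap\g_\C^\beta$, and put
$x_0:=\sum_{\beta\in\Sigma}c(z_\beta)\in\Cmin\cap\fs$. By (P2), we have
$i\beta(c(z_\gamma))\geq0$ for all $\beta,\gamma\in\Sigma$. Moreover
$\beta([z_\beta,z_\beta^*])\neq0$, as holds for any two opposite non-zero root
vectors of a semisimple Lie algebra. So $x_0\in U$, and $H_{x_0}\geq0$ on $\cO_L$ by
(P3). By Proposition~\ref{prop:ss}, the second factor in \eqref{eq:prod} is finite.

\smallskip\noindent
{\bf Step 4: Interior points.} We have shown that
$G.\Cmax^\circ\subseteq D_\lambda$. If no root vanishes at $x\in\Cmax^\circ$, then
$[\g,x]+\ft=\g$. So $G.\Cmax^\circ$ is a neighborhood of $x$, and
$x\in\Omega_\lambda$. Every point of $\Cmax^\circ$ is the midpoint of two such
points, and $\Omega_\lambda$ is convex.
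\end{proof}

\section{Proof of the main theorems}\label{sec:main}

It remains to combine Propositions~\ref{prop:nec} and~\ref{prop:suff}. We continue
to assume that $\cO_\lambda$ spans $\g^*$.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(a) $\Rightarrow$ (b), (c): Let $x\in D_\lambda$. By Lemma~\ref{lem:Z}(b), $x$ lies
in a compactly embedded Cartan subalgebra $\ft$. Proposition~\ref{prop:nec} provides
an adapted positive system with (P1)--(P3) and $x\in\Cmax^\circ$. Then
$x\in\Omega_\lambda$ by Proposition~\ref{prop:suff}. This proves (b), and in fact
\begin{equation}\label{eq:open}
D_\lambda=\Omega_\lambda.
\end{equation}
The convex function $Z$ is continuous on $\Omega_\lambda$. So the closed convex
invariant set $\{Z\leq Z(x)+1\}$ has interior points. It contains no affine line by
Lemma~\ref{lem:Z}(a), and hence $\g$ is admissible. By (P3), the subspace
$\Cmin\cap-\Cmin$ annihilates $\cO_\lambda$, so $\Cmin$ is pointed. By
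Theorem~\ref{thm:cones} and \eqref{eq:co}, $Z$ is bounded on $x+\Wmin$. Now
Lemma~\ref{lem:Z}(a) yields $\lambda\in\Wmin^\star$.

(c) $\Rightarrow$ (b): Let $C$ be a closed convex invariant set that spans $\g$ and
contains no affine line. By (R1), $p(C)\subseteq C$, and this set spans $\ft$. So no
root vanishes on all of $C\cap\ft$, and Lemma~\ref{lem:root}(c) gives (P1).
Condition (P2) is part of (c). Condition (P3) holds because $\Wmin$ is invariant
and contains $\Cmin$ (Theorem~\ref{thm:cones}). Proposition~\ref{prop:suff} now
shows that $\emptyset\neq\Cmax^\circ\subseteq\Omega_\lambda$.

The implication (b) $\Rightarrow$ (a) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
{\bf Step 1: The domain.} We have just seen that $\Cmax^\circ\subseteq D_\lambda$,
so $\Wmax^\circ=G.\Cmax^\circ\subseteq D_\lambda$ by Theorem~\ref{thm:cones}. No
non-compact root has a zero in the convex set $D_\lambda\cap\ft$, by
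Lemma~\ref{lem:Z}(b) and (R3). Hence $D_\lambda\cap\ft=\Cmax^\circ$. For
$y\in D_\lambda$, (R1) and \eqref{eq:co} give
$p(G.y)\subseteq D_\lambda\cap\ft$, so that $y\in\Wmax$. As $D_\lambda$ is open by
\eqref{eq:open}, we obtain $D_\lambda=\Omega_\lambda=\Wmax^\circ$.

\smallskip\noindent
{\bf Step 2: The map $Q$.} This is the usual argument for exponential families with
open domain (cf.\ \cite[Ch.~9]{BN78}). The function $H_y$ is constant on
$\cO_\lambda$ if and only if $[y,\g]$ annihilates $\cO_\lambda$, that is, if and only
if $y\in\fz$. So the affine hull of $\cO_\lambda$ is $\lambda+\fz^\perp$, and $Q$ is
invariant under translation by $\fz$. Differentiation under the integral shows that
$Q(x)$ is the mean of the Gibbs measure of $x$, and that $d^2\log Z(x)(y,y)$ is the
variance of $H_y$ for this measure. The variance is positive for $y\notin\fz$. Hence
$Q$ induces an injective local diffeomorphism from the convex set
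$\Omega_\lambda/\fz$ to $\lambda+\fz^\perp$. Its image is open and lies in
$\overline{\conv}(\cO_\lambda)$, hence in $\conv(\cO_\lambda)^\circ$.

Conversely, let $\xi\in\conv(\cO_\lambda)^\circ$. Then
\[ f(x):=e^{\xi(x)}Z(x)=\int_{\cO_\lambda}e^{(\xi-\alpha)(x)}\,d\mu_\lambda(\alpha) \]
defines a lower semicontinuous convex function on $\g/\fz$. For $y\notin\fz$ we have
$(\xi-\alpha)(y)>0$ on a non-empty open subset of $\cO_\lambda$, so
$f(x+sy)\to\infty$ as $s\to\infty$, for every $x$. The sublevel sets of $f$ are thus
closed convex sets without rays, and so they are compact. Therefore $f$ attains its
minimum at a point $x$ of the open set $D_\lambda$, and there $Q(x)=\xi$.
\end{proof}

\begin{rem}
The version of Theorem~\ref{thm:dom} in \cite[\S7.5]{Ne26} does not list
admissibility among its hypotheses. It follows from the other ones. An ideal of $\g$
contained in $[\ft,\g]$ lies in $\Wmin\cap-\Wmin$, so it annihilates $\cO_\lambda$
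and is zero. A Lie algebra with this property is admissible as soon as it has an
adapted positive system with $\Cmin$ pointed and contained in $\Cmax$. This
criterion is from \cite{Ne00}, and it is recalled in \cite[\S4.5]{Ne26}.
\end{rem}

\begin{rem}
We also recover the result of \cite[\S7.6]{Ne26} that $\mu_\lambda$ is tempered if
$D_\lambda\neq\emptyset$. For $\alpha=\Psi(v,\xi)$, the vector $v$ depends linearly
on $\alpha$, and $\xi=\alpha\circ e^{\ad v}$ depends polynomially on $\alpha$. So
Theorem~\ref{thm:vol} bounds the $\mu_\lambda$-measure of a ball by a polynomial in
its radius.
\end{rem}

\section{Perspectives}

The exponent $n$ in the Volume Theorem cannot be lowered. On a nilpotent orbit, the
dilation by $R$ multiplies the Liouville measure by $R^n$. The theorem also fails
for general Lie algebras: the open orbits of the $ax+b$-group are half planes with
the measure $dx\,dy/|y|$, which is infinite on some bounded sets.

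Our method proves convergence but does not compute $Z$, as the formulas of
\cite{Ne96} do for closed orbits. It would be interesting to know whether the
polynomial form $\eta$ can be used to evaluate $Z$ for the non-closed orbits.

\end{document}
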